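\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{{\rm GL}}\newcommand{\sgn}{{\rm sgn}}
\newcommand{\e}{\varepsilon}\newcommand{\La}{\Lambda}
\newcommand{\qi}{\mathbf{i}}\newcommand{\qj}{\mathbf{j}}\newcommand{\qk}{\mathbf{k}}
\newcommand{\T}{\mathsf{T}}\newcommand{\cO}{\mathcal{O}}

\title[Algebraic tori of dimension four]{Rationality problem for algebraic tori of dimension four: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E08, 20C10, 20G15.}
\keywords{Algebraic tori, stably rational, retract rational, flabby class, Tate cohomology}

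\begin{document}
\begin{abstract}
Hoshi and Yamasaki showed by computer that, of the $710$ types of algebraic tori of dimension $4$, exactly $487$ are stably rational, $7$ are retract but not stably rational, and $216$ are not retract rational. We prove this by hand, together with their statements on the orders and inverses of the flabby classes. The main tool is a short lemma: if a normal subgroup $C$ of prime order $p$ fixes no non-zero vector of the character lattice $M$ of a retract rational torus, then $(M/pM)^C$ is a direct summand of a permutation module.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A finitely generated extension of a field $k$ is {\it $k$-rational} if it is purely transcendental, and {\it stably $k$-rational} if it becomes so after finitely many variables are adjoined. For infinite $k$, it is {\it retract $k$-rational} if it is the function field of a retract of an open subset of an affine space.

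Let $G$ be a finite subgroup of $\GL(n,\Z)$, let $M$ be the corresponding $G$-lattice, and let $L/k$ be a Galois extension with group $G$. The group $G$ acts on the fraction field $L(M)$ of the group algebra $L[M]$. The field $L(M)^G$ is the function field of the $k$-torus with character lattice $M$, and every $k$-torus arises in this way. Tori of dimension at most $2$ are rational (Voskresenskii \cite{Vos67}). To state the results in dimensions $3$ and $4$ we need some notation.

We write $M^\circ$ for the dual of $M$, $M(\chi)$ for its twist by a character $\chi:G\to\{\pm1\}$, and $\pm G$ for $\langle G,-1\rangle$. For a $G$-set $X$, let $I_X$ be the kernel of the augmentation $\Z[X]\to\Z$, and let $J_X=I_X^\circ=\Z[X]/\Z\sum_{x\in X}x$. For $X=\{1,\dots,n\}$ we write $I_n$ and $J_n$. The dihedral group $D_n$ has order $2n$, and $F_{20}\le S_5$ is the affine group of $\F_5$. Put
\[
\La_n=\{x\in\Z^n\mid \textstyle\sum x_i\ \text{is even}\},\qquad
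\La_n^\circ=\Z^n+\Z(\tfrac12,\dots,\tfrac12).
\]
Both lattices are preserved by the group $B_n$ of signed permutations of the basis $e_1,\dots,e_n$. Let $s_i$ be the sign change of $e_i$. A symbol such as $B_{12|3|4}$ denotes the subgroup preserving each of the indicated blocks of coordinates. The character $\delta$ is the sign of the underlying permutation, and $\e_I$ is the product of the non-zero matrix entries in the rows belonging to $I$. We also use the following groups.
\begin{itemize}
\item $\T=\ker\delta\cap\ker\e_{123}\le B_3$, which is isomorphic to $A_4$. As a subgroup of $B_4$ it fixes $e_4$.
\item $\Gamma=\pm(S_3\wr C_2)$, acting on $I_3\otimes I_3$, and its normal subgroup $\Pi=C_3\times C_3$.
\item $W=W(F_4)$, the isometry group of $\La_4$ and of $\La_4^\circ$.
\item $G_{24}\simeq C_3\rtimes C_8$. Identify $\La_4^\circ$ with the ring $\cO$ of Hurwitz quaternions and put $\omega=\frac12(-1+\qi+\qj+\qk)$. Then $G_{24}\le W$ is generated by $x\mapsto\omega x$ and $x\mapsto\frac12(\qi-\qj)x(1+\qi)$.
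\end{itemize}

In Tables 1 and 3 the module $M\otimes\Q$ is always required to be multiplicity free. A row consists of the groups in the third column, except those satisfying the condition in the fourth. The last column counts conjugacy classes in $\GL(n,\Z)$.

\begin{theorem}[Kunyavskii \cite{Kun90}]\label{thKu}
For $n=3$, the field $L(M)^G$ is not retract $k$-rational if $G$ is conjugate to one of the $15$ groups in {\rm Table 1}. Otherwise it is $k$-rational.
\end{theorem}

\begin{center}
Table 1: rank $3$, not retract rational\\[1mm]
\small
\begin{tabular}{cllll}
 & $M$ & $G$ & except if & number\\\hline
a & $\La_3$ & $\T\le G\le B_3$ & $\e_{123}=1$ & $5-2$\\
b & $\La_3^\circ$ & $\T\le G\le B_3$ & & $5$\\
c & $\La_3$ & $G\le B_{12|3}$ of exponent $4$ & $\e_3=1$ or $\e_{123}=1$ & $8-4$\\
d & $\La_3$ & $G\le B_{1|2|3}$ & some $\e_i=1$, or $\e_{123}=1$ & $3-2$\\
e & $\La_3^\circ$ & $G\le B_{1|2|3}$ & some $\e_i=1$ & $3-1$
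\end{tabular}
\end{center}
\medskip

Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[{Hoshi and Yamasaki \cite[Theorem 1.9]{HY17}}]\label{th1}
Let $n=4$.\\
{\rm (i)} $L(M)^G$ is stably $k$-rational exactly for the $487$ conjugacy classes of groups $G$ which do not occur in {\rm (ii)} or {\rm (iii)}.\\
{\rm (ii)} It is retract but not stably $k$-rational exactly for the $7$ classes in {\rm Table 2}.\\
{\rm (iii)} It is not retract $k$-rational exactly for $216$ classes. These are the $64$ classes for which $M$ is the direct sum of a lattice from {\rm Table 1} and a lattice of rank $1$, and the $152$ classes in {\rm Table 3}, for which $M$ is indecomposable.
\end{theorem}

\begin{center}
Table 2: rank $4$, retract but not stably rational\\[1mm]
\small
\begin{tabular}{lll}
$M$ & $G$ & label in \cite{HY17}\\\hline
$J_5$ & $F_{20}$, $S_5$ & $(4,31,1,3)$, $(4,31,4,2)$\\
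$J_5(\sgn)$ & $F_{20}$, $S_5$ & $(4,31,1,4)$, $(4,31,5,2)$\\
$J_5$ & $\pm F_{20}$, $\pm S_5$ & $(4,31,2,2)$, $(4,31,7,2)$\\
$\La_4^\circ$ & $G_{24}$ & $(4,33,2,1)$
\end{tabular}
\end{center}
\medskip

\begin{center}
Table 3: rank $4$, indecomposable, not retract rational\\[1mm]
\small
\begin{tabular}{rllll}
 & $M$ & $G$ & except if & number\\\hline
1 & $I_3\otimes I_3$ & $\Pi\le G\le\Gamma$ & & $27$\\
2 & $\La_4^\circ$ & $G\le W$ irreducible over $\R$ & conjugate to $G_{24}$ & $48-1$\\
3 & $\La_4^\circ$ & $\langle s_1s_2,s_3s_4\rangle\le G\le B_{12|34}$, & & $18$\\
  & & \quad of exponent $4$ on both blocks\\
4 & $\La_4$ & $\T\le G\le B_{123|4}$ & $(*)$ & $16-2$\\
5 & $\La_4^\circ$ & $\T\le G\le B_{123|4}$ & $(*^\circ)$ & $16-8$\\
6 & $\La_4$ & $G\le B_{12|3|4}$ of exponent $4$ & $(*)$ & $19-2$\\
7 & $\La_4^\circ$ & $G\le B_{12|3|4}$ of exponent $4$ & $(*^\circ)$ & $19-10$\\
8 & $\La_4$ & $G\le B_{1|2|3|4}$ & $(*)$ & $5-1$\\
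9 & $\La_4^\circ$ & $G\le B_{1|2|3|4}$ & $(*^\circ)$ & $5-2$\\
10 & $\La_4^\circ$ & $G\le B_{12|3|4}$ with $\e_{12}=1$ & $(*^\circ)$ & $8-3$
\end{tabular}\\[2mm]
$(*)$: $G$ fixes some $e_i$, and $\e_{1234}=1$.\qquad
$(*^\circ)$: $G$ acts on some $e_i$ by $1$ or by $\delta$.
\end{center}
\medskip

The problem is one about lattices. Every $M$ has a resolution $0\to M\to P\to F\to0$ with $P$ a permutation lattice and $F$ flabby, that is, $\widehat H^{-1}(H,F)=0$ for all $H\le G$. The class $[M]^{fl}$ of $F$ modulo permutation summands depends only on $M$. It is {\it invertible} if $F$ is invertible, that is, a direct summand of a permutation lattice.

\begin{theorem}[{Endo and Miyata \cite[Theorem 1.6]{EM73}, Saltman \cite[Theorem 3.14]{Sal84}}]
The field $L(M)^G$ is stably $k$-rational if and only if $[M]^{fl}=0$. It is retract $k$-rational if and only if $[M]^{fl}$ is invertible.
\end{theorem}

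Thus Theorem \ref{th1} follows from the next statement, which is called the main theorem in \cite[Section 9]{HY17}.

\begin{theorem}[{Hoshi and Yamasaki \cite[Theorem 1.27]{HY17}}]\label{th1M}
Let $n=4$.\\
{\rm (i)} In the three cases of Theorem \ref{th1}, the class $[M]^{fl}$ is respectively zero, non-zero and invertible, and not invertible. These cases contain $487$, $7$ and $216=64+152$ conjugacy classes.\\
{\rm (ii)} If $[M]^{fl}$ has finite order, then it is zero.\\
{\rm (iii)} For $G=S_5$ and for $G=F_{20}$ one has $-[J_5(\sgn)]^{fl}=[J_5]^{fl}\ne0$.
\end{theorem}

The proof in \cite{HY17} starts from the maximal finite subgroups of $\GL(4,\Z)$, as ours does. It then tests nearly two hundred flabby classes for invertibility with GAP, and finds by search several isomorphisms between lattices of rank up to $85$. The closest later work is that of Lemire \cite{Lem15}. She proved $477$ of the types rational, using GAP to list subgroups. She also gave proofs without a computer for the remaining stably rational types and for Table 2. Individual Weyl group lattices are treated in \cite{CK00} and \cite{LPR06}, and toric models for the maximal groups are constructed in \cite{Lem26}. We know of no earlier determination of the $216$ classes without a computer.

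In our proof, every negative assertion comes from Lemma \ref{key} or from the classical biquadratic norm one torus. The positive assertions come from a few explicit exact sequences. No result of \cite{HY17} or \cite{Lem15} is used, and the part of Theorem \ref{thKu} that we need is reproved. Besides standard facts on flabby classes and on $W(F_4)$, we quote the list of maximal finite subgroups and two numbers, $710$ and $48$, from the crystallographic catalogue. These numbers enter only in the final count. We specify the $216$ classes as matrix groups, where \cite{HY17} gives catalogue labels (see Remark \ref{rem}). The classification in dimension $5$, also obtained in \cite{HY17}, is not reproved here.

Sections \ref{sePre} and \ref{seKey} contain the tools. Section \ref{seNorm} treats $J_5$ and $I_3\otimes I_3$, Section \ref{seThree} treats rank $3$, and Section \ref{seF4} treats the subgroups of $W$. Section \ref{seProof} assembles the proof and counts the classes.

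\section{Preliminaries: flabby classes and maximal finite groups}\label{sePre}

Write $M\sim M'$ if $[M]^{fl}=[M']^{fl}$. We call $M$, or the group acting on it, {\it obstructed} if $[M]^{fl}$ is not invertible. The following facts are standard; see \cite[Section 1]{CTS77}, \cite[Section 1]{EM75} and \cite[Chapter 2]{Lor05}.
\begin{itemize}
\item[(F1)] The flabby class is additive and compatible with restriction. It is zero (resp.\ invertible) if and only if there is an exact sequence $0\to M\to P\to Q\to0$ with $P$ permutation and $Q$ permutation (resp.\ invertible). Both properties pass to subgroups and to induced lattices, and depend only on the image of $G$ in $\GL(M)$.
\item[(F2)] If $M\subset M'$ and $M'/M$ is a permutation lattice, then $M\sim M'$.
\item[(F3)] Every $M$ has an embedding as in (F2) with $H^1(H,M')=0$ for all $H\le G$.
\item[(F4)] If $G$ is obstructed, then so is one of its Sylow subgroups.
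\item[(F5)] If $C_2\times C_2$ acts regularly on $X$, then $J_X$ is obstructed.
\end{itemize}

\begin{theorem}[Dade \cite{Dad65}, Brown et al.\ \cite{BBNWZ78}]\label{thDade}
{\rm (i)} For $2\le n\le4$, a maximal finite subgroup of $\GL(n,\Z)$ whose lattice is indecomposable is conjugate to one of the following:
\begin{itemize}
\item $B_n$ on $\Z^n$;\quad $\pm S_3$ on $I_3$;\quad $B_3$ on $\La_3$ or $\La_3^\circ$;
\item $(\pm S_3)\wr C_2$ on $I_3\oplus I_3$;\quad $\pm S_5$ on $I_5$ or $J_5$;\quad $\Gamma$;\quad $W$.
\end{itemize}
{\rm (ii)} There are $710$ conjugacy classes of finite subgroups of $\GL(4,\Z)$. Exactly $48$ of them have Bravais group $W$, that is, are represented by subgroups of $W$ which are irreducible over $\R$.
\end{theorem}

The next lemma is a variant of the familiar additivity for an invertible quotient \cite[Lemma 3.1]{Swa10}.

\begin{lemma}\label{add}
Let $0\to M_1\to M_2\to M_3\to0$ be an exact sequence of $G$-lattices. Suppose that, over each Sylow subgroup, either the sequence splits or $M_3$ is a permutation lattice. Then $M_2\sim M_1\oplus M_3$.
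\end{lemma}
\begin{proof}
Take $M_1\subset M_1'$ as in (F3) and form the pushout $0\to M_1'\to M_2'\to M_3\to0$. It splits over each Sylow subgroup $S$, because ${\rm Ext}^1_S(\Z[S/H],M_1')=H^1(H,M_1')=0$. Hence it splits over $G$. By (F2), $M_2\sim M_2'\simeq M_1'\oplus M_3\sim M_1\oplus M_3$.
\end{proof}

The following examples are known; the twisted case of (b) is a special case of a theorem of Klyachko \cite{Kly88}. A {\it sign-permutation} lattice is one with a basis permuted up to sign.

\begin{lemma}\label{zero}
One has $M\sim0$ in each of the following cases:\\
{\rm (a)} $M$ is a sign-permutation lattice;\\
{\rm (b)} $M=I_X$, or $M=I_X(\chi)$ with $|X|$ odd;\\
{\rm (c)} $M=J_X(\chi)$ and the orbit lengths of $X$ have greatest common divisor $1$;\\
{\rm (d)} $M$ has rank at most $2$, or is induced from such a lattice.
\end{lemma}
\begin{proof}
By (F2), $I_X\sim0$. Taking $|X|=2$ gives the non-trivial lattices of rank $1$, and (a) follows by inducing these. If $|X|$ is odd, the sequence $0\to I_X(\chi)\to\Z[X](\chi)\to\Z(\chi)\to0$ splits over a Sylow $2$-subgroup, which has a fixed point. Since $\chi$ is trivial on the other Sylow subgroups, Lemma \ref{add} gives (b). In (c) we have $\Z[X](\chi)\simeq M\oplus\Z(\chi)$. Finally, (d) follows from (a), (b) and Theorem \ref{thDade} for $n=2$.
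\end{proof}

\section{An obstruction from Tate cohomology}\label{seKey}

The proof of the next lemma applies the Brauer construction (cf.\ \cite{Bro85}) to a resolution. The point is that the resulting sequence splits.

\begin{lemma}\label{key}
Let $C=\langle z\rangle$ be a normal subgroup of $G$ of prime order $p$, and assume that $M^C=0$.\\
{\rm (i)} If $[M]^{fl}$ is invertible, then $(M/pM)^C$ is a direct summand of a permutation $\F_p[G]$-module. If moreover $G$ is a $p$-group, it is a permutation module.\\
{\rm (ii)} If $[M]^{fl}$ has finite order, then the Brauer character of $(M/pM)^C$ takes rational values.
\end{lemma}
\begin{proof}
Dualizing the sequence in (F1) gives $0\to Q^\circ\to\Z[X]\to M^\circ\to0$, where $Q^\circ$ is a direct summand of some $\Z[Y]$. Since $(M^\circ)^C=0$, Tate cohomology of $C$ gives an exact sequence of $\F_p[G]$-modules
\[
0\longrightarrow M^\circ/(z-1)M^\circ\longrightarrow\widehat H^0(C,Q^\circ)\longrightarrow\F_p[X^C]\longrightarrow0 .
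\]
Each $x\in X^C$ maps to zero in $M^\circ$, and so lies in $(Q^\circ)^C$. Sending $x$ to its class in $\widehat H^0(C,Q^\circ)$ splits the sequence equivariantly. The middle term is a summand of $\F_p[Y^C]$, and the left term is dual to $(M/pM)^C$. This proves the first assertion. For a $p$-group each $\F_p[G/H]$ is indecomposable, so the second follows from the Krull--Schmidt theorem.

If $r[M]^{fl}=0$, apply the argument to $M^{\oplus r}$ with $Q^\circ=\Z[Y]$. It shows that $r$ times the Brauer character is a difference of permutation characters.
\end{proof}

For $n=3,4$, the lattice $\La_n$ is spanned by its minimal vectors, which form an irreducible root system. So $M=\La_n$ and $M=\La_n^\circ$ have no orthogonal decomposition. It follows that
\begin{equation}\label{faithful}
\text{only the isometries $\pm1$ act trivially on $M/2M$.}
\end{equation}
Indeed, such an isometry $g$ has $g^2=1$ by Minkowski's lemma, and $(1+g)/2$ is an orthogonal projection preserving $M$. We shall also use the similarity
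\[
\theta(x)=(x_3+x_4,\ x_3-x_4,\ x_1+x_2,\ x_1-x_2).
\]
It maps $\La_4^\circ$ onto $\La_4$ and $\La_4$ onto $2\La_4^\circ$. Hence it normalizes $W$, and it lets us pass from either lattice to the other.

\begin{corollary}\label{obs}
The lattice $M$ is obstructed in each of the following cases:\\
{\rm (a)} $M=I_3\otimes I_3$ and $G=\Pi$;\\
{\rm (b)} $M=\La_3$ or $\La_3^\circ$, and $G\le B_3$ is a $2$-group of order at least $8$ containing $-1$;\\
{\rm (c)} $M=\La_4$ or $\La_4^\circ$, and $G\le W$ is a $2$-group containing $-1$ which has the same invariant quadratic forms as a group $B\le W$ such that $\pm B/\{\pm1\}$ does not embed in $S_4$.
\end{corollary}
\begin{proof}
(a) Let $C$ be the first factor of $\Pi$. Then $(M/3M)^C\simeq I_3/3I_3$ has dimension $2$, and the second factor acts on it non-trivially. So it is not a permutation module.

In (b) and (c), suppose that $M$ is not obstructed. By Lemma \ref{key} with $z=-1$, the group $G$ permutes a basis of $M/2M$. In (b), statement \eqref{faithful} then embeds $G/\{\pm1\}$ in $S_3$, which is impossible.

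In (c), take $M=\La_4$ and let $U$ be the invariant plane $2\La_4^\circ/2\La_4$ in $M/2M$. The $12$ classes outside $U$ are represented by the $12$ pairs $\pm r$ of minimal vectors. We can make the permuted basis avoid $U$. If exactly one of its vectors lies in $U$, then $G$ fixes one of the other three, say $v$. If two lie in $U$, let $v$ be the sum of the other two. In both cases add $v$ to the basis vectors in $U$.

Now lift the basis to minimal vectors $r_1,\dots,r_4$. They are permuted by $G$ up to sign and span a sublattice of odd index. By Hadamard's inequality this index is at most $(\sqrt2)^4/2=2$, so they form a basis of $M$. The quadratic form making this basis orthonormal is invariant under $G$, hence under $B$. So $B$ permutes the $\pm r_i$, and \eqref{faithful} embeds $\pm B/\{\pm1\}$ in $S_4$, a contradiction.
\end{proof}

The lifting in (c) is an elementary counterpart of Weiss's theorem on $p$-adic monomial lattices \cite{Wei88}.

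\section{Norm one tori and the lattice $I_3\otimes I_3$}\label{seNorm}

\begin{proposition}\label{J5}
Let $G\le\pm S_5$ act on $M=J_5$, and let $\overline G$ be its image in $S_5$.\\
{\rm (i)} If $\overline G$ is intransitive or lies in $A_5$, then $M\sim0$.\\
{\rm (ii)} Otherwise $G$ is one of the first six groups of {\rm Table 2}. These are pairwise non-conjugate, and $[M]^{fl}$ is invertible of infinite order.\\
{\rm (iii)} For $G=S_5$ one has $J_5\oplus J_5(\sgn)\sim0$.
\end{proposition}
\begin{proof}
Let $G$ permute the five letters through $\overline G$. Then $M=J_5(\chi)$, where $\chi$ is the projection to $\{\pm1\}$.

(i) The intransitive case is Lemma \ref{zero}(c). For $\overline G\le A_5$ we use the acyclic $2$-complex going back to Floyd and Richardson \cite{FR59}. Attach to the complete graph on $\{0,\dots,4\}$ the six pentagons
\[
01234,\quad 02143,\quad 01342,\quad 03124,\quad 01423,\quad 04132.
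\]
With both orientations they form a conjugacy class of $5$-cycles in $A_5$. So the chain groups $E_1$ and $E_2$ of edges and faces are sign-permutation $A_5$-lattices. We claim that
\[
0\to E_2\to E_1\to I_5\to0
\]
is exact. Deleting the edges through $0$ identifies the $1$-cycles with the free abelian group on the other six edges. The pentagons become
\begin{align*}
u_1&=[12]+[23]+[34], & u_2&=[14]-[12]-[34], & u_3&=[13]+[34]-[24],\\
u_4&=[12]+[24]-[13], & u_5&=[14]+[23]-[24], & u_6&=[13]-[14]-[23].
\end{align*}
We have $u_1+u_2-u_5=[24]$ and $u_1+u_2+u_6=[13]$, and then $u_3,u_4,u_1,u_2$ give the other four edges. This proves the claim.

Dualizing and twisting gives $0\to M\to E_1^\circ(\chi)\to E_2^\circ(\chi)\to0$. This sequence splits over a Sylow $2$-subgroup, since $I_5$ is free over a Sylow $2$-subgroup of $A_5$. Over a group of odd order, a sign-permutation lattice is a permutation lattice. So $M\sim0$ by Lemmas \ref{add} and \ref{zero}(a).

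(ii) Here $\overline G$ is $F_{20}$ or $S_5$, and either $-1\in G$ or $\chi\in\{1,\sgn\}$. This gives six groups. By (i) and (F4), $[M]^{fl}$ is invertible. Identify the letters with $\F_5$. Let $C\le G$ be the group of translations, and let $b\in G$ lift $t\mapsto2t$. The module $M/5M$ consists of the functions $\F_5\to\F_5$ modulo constants, and $(M/5M)^C$ is spanned by the identity function. On it $b$ acts by $3\chi(b)$, which has order $4$ in $\F_5^\times$. So $[M]^{fl}$ has infinite order by Lemma \ref{key}(ii), applied to $C\langle b\rangle$. The same scalar distinguishes the two groups of order $20$, and traces distinguish the two of order $120$.

(iii) Consider $0\to J_5(\sgn)\to J_5\otimes\Z[S_5/A_5]\to J_5\to0$. The middle term is induced from $A_5$, so it is $\sim0$ by (i). The sequence splits over subgroups of odd order. A Sylow $2$-subgroup fixes a letter, so $J_5$ is a permutation lattice over it. Now apply Lemma \ref{add}.
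\end{proof}

\begin{proposition}\label{Gamma}
Let $G\le\Gamma$ act on $M=I_3\otimes I_3$. If $\Pi\le G$, then $M$ is obstructed. Otherwise $M\sim0$.
\end{proposition}
\begin{proof}
The first assertion is Corollary \ref{obs}(a). Otherwise $G\cap\Pi$ is, up to conjugacy, trivial, the first factor, or the diagonal. By Sylow's theorem in its normalizer, we may suppose that $G$ lies respectively in
\[
\pm(C_2\wr C_2),\qquad \pm(S_3\times C_2),\qquad \pm\langle\text{diagonal }S_3,\ \text{swap}\rangle .
\]
Over a transposition, $I_3\simeq\Z[C_2]$. So $M$ is a sign-permutation lattice for the first group, and is induced from rank $2$ for the second.

For the third, view $M$ as the integral $3\times3$ matrices with zero row and column sums. The diagonal $S_3$ acts by conjugation and the swap by transposition. Consider the matrices $\tau-1$ and $1-\rho$, where $\tau$ runs over the transpositions and $\rho$ over the $3$-cycles. These five matrices span $M$, have sum zero, and form orbits of lengths $3$ and $2$. So Lemma \ref{zero}(c) applies.
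\end{proof}

\section{The lattices $\La_n$ and tori of dimension $3$}\label{seThree}

Let $\Omega$ be the set of the four vectors $\frac12(\pm1,\pm1,\pm1)$ with an even number of minus signs. It is permuted by $\ker\e_{123}\le B_3$, and over this group
\begin{equation}\label{tetra}
\La_3\simeq I_\Omega\sim0,\qquad \La_3^\circ\simeq J_\Omega .
\end{equation}
The map $\theta_3(x)=(x_1+x_2,x_1-x_2,2x_3)$ takes $\La_3^\circ$ onto $\La_3$, normalizes $B_{12|3}$, and interchanges $\delta$ with $\e_{12}$. By (F5) and conjugation with $\theta_3$, the groups
\begin{equation}\label{klein}
K=\langle s_1s_2,s_2s_3\rangle\ \text{on}\ \La_3^\circ,\qquad
K'=\langle s_1s_2,(12)s_3\rangle\ \text{on}\ \La_3
\end{equation}
are obstructed.

\begin{lemma}\label{red}
Let $n=3$ or $4$, and let $G\le B_n$ preserve the axis of $e_n$.\\
{\rm (a)} If $\e_n=1$, then $\La_n\sim\La_{n-1}$ and $\La_n^\circ\sim0$.\\
{\rm (b)} If $G$ acts on $e_{n-1}$ also by $\e_n$, then $\La_n\simeq\La_{n-1}\oplus\Z(\e_n)$ and $\La_n^\circ\simeq\La_{n-1}^\circ\oplus\Z(\e_n)$.\\
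{\rm (c)} If $G\le B_{12|3|4}$ and $\e_{123}=1$, then $\La_4\sim\La_3'$, where $\La_3'$ is the copy of $\La_3$ on the coordinates $1,2,4$.\\
{\rm (d)} If $n=4$ and $\e_4=\delta$, then $\La_4^\circ\sim0$.
\end{lemma}
\begin{proof}
(a) The last coordinate is invariant, and its kernels are $\La_{n-1}$ and $\Z^{n-1}$. Apply (F2).

(b) We have $\La_n^\circ=\{x\in\La_n^\circ\mid x_{n-1}=x_n\}\oplus\Z e_n$. Dualize to get the other decomposition.

(c) We have $\La_4=\La_3+\La_3'$ and $\La_3\cap\La_3'=\La_2$. Inside $\La_3=I_\Omega\subset\Z[\Omega]$, the generators $e_1\pm e_2$ of $\La_2$ are the differences of two disjoint pairs in $\Omega$. So $\Z[\Omega]/\La_2$ is a permutation lattice. The pushout of $\Z[\Omega]$ and $\La_3'$ over $\La_2$ contains $\La_3'$ with this quotient, and contains $\La_4$ with quotient $\Z$. Apply (F2) twice.

(d) We may take $G=\ker(\delta\e_4)\le B_{123|4}$. Let $X=\{1,2,3\}$ and $Y=G/\ker\delta$. For $i\in X$, let $N_i$ be the projection of $\La_4^\circ$ to the plane of $e_i$ and $e_4$. Then $N=\bigoplus N_i$ is induced from rank $2$. Twice the $e_4$-coordinates define a surjection $N\to\Z[X](\delta)$, with kernel $\Z^3=\{x\in\La_4^\circ\mid x_4=0\}$. Hence the three projections and $x\mapsto2x_4\sum_{y\in Y}y$ give an exact sequence
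\[
0\to\La_4^\circ\to N\oplus\Z[Y](\delta)\to J_{X\sqcup Y}(\delta)\to0 .
\]
The last two terms are $\sim0$ by Lemma \ref{zero}. The last term is $\Z[C_2]^{\oplus2}$ over a Sylow $2$-subgroup and $\Z[C_3]\oplus\Z$ over a Sylow $3$-subgroup. So Lemma \ref{add} applies.
\end{proof}

\begin{proposition}\label{three}
The groups of {\rm Table 1} are obstructed. For every other conjugacy class of finite subgroups of $\GL(3,\Z)$ one has $M\sim0$.
\end{proposition}
\begin{proof}
By Theorem \ref{thDade} and Lemma \ref{zero}, we may assume that $G\le B_3$ and that $M$ is $\La_3$ or $\La_3^\circ$. First let $G$ be a $2$-group, say $G\le B_{12|3}$. If $G$ has no element of order $4$, then $\delta=1$ or $\e_{12}=1$. Using $\theta_3$, we are therefore left with two cases.

{\it $G$ is diagonal.} If two of the $\e_i$ agree, or one is trivial, then $M\sim0$ by Lemma \ref{red}. Otherwise $G$ is $B_{1|2|3}$ or $K$. Corollary \ref{obs}(b), \eqref{tetra} and \eqref{klein} give rows d and e.

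{\it $G$ has exponent $4$ and $M=\La_3$.} Then $s_1s_2\in G$, so $G$ is cut out by relations among $\delta,\e_{12},\e_3$. If $-1\in G$, then Corollary \ref{obs}(b) applies. If not, some relation fails at $-1$, that is, $\e_3\in\langle\delta,\e_{12}\rangle$ on $G$. When $\e_3\in\{1,\e_{12}\}$, we have $M\sim0$ by Lemma \ref{red}(a) or \eqref{tetra}. Otherwise $\delta$ and $\e_{12}$ are independent on $G$, and $G$ is the whole kernel of $\delta\e_3$ or of $\delta\e_{123}$. Both contain $K'$. This gives row c.

Now let $3$ divide $|G|$. As $B_3/\{\pm1\}\simeq S_4$, either $\T\le G$ or $G$ is conjugate into $\pm S_3$. The latter group permutes up to sign the basis $e_i+e_j$ $(i<j)$ of $\La_3$ and its dual basis, so $M\sim0$. If $\T\le G$, then $K\le G$, which gives row b. For $\La_3$, use \eqref{tetra} when $\e_{123}=1$. When $\e_{123}\ne1$, a Sylow $2$-subgroup belongs to row c or d. This gives row a.
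\end{proof}

\section{Subgroups of the Weyl group $W(F_4)$}\label{seF4}

Put $V=\R^4$. The roots of $W$ are the minimal vectors of $\La_4$ and $\La_4^\circ$, and $\theta$ interchanges the two kinds of root lines. The pointwise stabilizer of a subspace is a parabolic subgroup, generated by the reflections it contains \cite[Section 1.12]{Hum90}.

We also use the quaternionic description of $W$ (see \cite[Chapters 4 and 5]{CS03}). Put $d=(1+\qi)/\sqrt2$, and let $l_a$, $r_a$ be left and right multiplication by $a$. The elements of $W$ of determinant $1$ are the $l_ar_b$ with $a,b$ both in $\cO^\times$ or both in $\cO^\times d$. Together with quaternion conjugation they generate $W$. The $l_ar_b$ with $a,b\in Q_8=\langle\qi,\qj\rangle$ form a normal subgroup $E$. Its elements other than $\pm1$ have trace $0$, and $E/\{\pm1\}\simeq C_2^4$, $W/E\simeq S_3\times S_3$.

\begin{lemma}\label{G24}
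The group $G_{24}$ is irreducible over $\R$, and its flabby class is invertible of infinite order.
\end{lemma}
\begin{proof}
Write $G_{24}=C\rtimes\langle h\rangle$, where $C=\langle l_\omega\rangle$, $h=l_ur_d$ and $u=(\qi-\qj)/\sqrt2$. Then $h^4=-1$. Every subgroup of prime order acts without fixed vectors, so every non-zero invariant subspace is faithful. As $G_{24}$ is neither cyclic nor dihedral, $V$ is irreducible.

The lattice is $\Z[\omega]^{\oplus2}$ over $C$, and is the sign-permutation lattice $\Z[\zeta_8]$ over $\langle h\rangle$. So the class is invertible by (F4). The module $(M/3M)^C$ has dimension $2$ over $\F_3$, and the eigenvalues of $h$ on it are $\zeta,\zeta^3$ with $\zeta$ of order $8$. Its Brauer character at $h$ is therefore $\pm\sqrt{-2}$, and Lemma \ref{key}(ii) applies.
\end{proof}

\begin{proposition}\label{F4}
The groups in rows $2$--$10$ of {\rm Table 3} are obstructed. If $G\le W$ is conjugate in $\GL(4,\Z)$ neither to $G_{24}$ nor to a group of {\rm Table 3}, then $M$ is decomposable or $M\sim0$.
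\end{proposition}
\begin{proof}
{\bf Step 1.} Groups with an invariant line: reduction to rows 4--10.

Such a group lies in $\pm W'$ for a maximal parabolic subgroup $W'$, which has type $B_3$, $C_3$ or $A_2\times A_1$. Each of these preserves a root line. Using $\theta$ if necessary, we may therefore assume that $G\le B_{123|4}$, with $M=\La_4$ or $\La_4^\circ$.

If $3$ divides $|G|$, then $\T\le G$ or $G$ is conjugate into $\pm\langle S_3,s_4\rangle$. The five vectors $e_1,e_2,e_3,-\frac12(1,1,1,\pm1)$ span $\La_4^\circ$ and have sum zero. They form a set $X$ with orbits of lengths $3$ and $2$ under $\langle S_3,s_4\rangle$. So in the second case $M$ is $J_X(\chi)$ or $I_X(\chi)$, and $M\sim0$.

If $G$ is a $2$-group, we may assume that $G\le B_{12|3|4}$. Then $G$ has exponent $4$, or is diagonal, or has $\e_{12}=1\ne\delta$. In the last case its eigenlines are spanned by $e_1\pm e_2,e_3,e_4$. These lines are permuted by $\theta$, so we may take $M=\La_4^\circ$.

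If $V$ is not multiplicity free, then $M$ is decomposable. When two coordinate axes have the same character, this is Lemma \ref{red}(b). Up to symmetry, the only other possibility is that $e_1+e_2$ and $e_3$ have the same character, and then
\[
\La_4^\circ=\langle e_1,e_2\rangle\oplus\langle\tfrac12(1,1,1,1),e_4\rangle .
\]
Thus only the groups in the third column of rows 4--10 remain.
\smallskip

{\bf Step 2.} Rows 4--10.

If the relevant condition $(*)$ or $(*^\circ)$ holds, then $M\sim0$ by Lemma \ref{red}(a), (d) and \eqref{tetra}. Assume that it fails. We show that $M$ is obstructed, first in rows 6--10. If $-1\in G$, apply Corollary \ref{obs}(c) with $B$ the largest group of the row. Here $B/\{\pm1\}$ has order $16$ or is $C_2^3$, and $B$ has the same invariant forms as $G$ because $V$ is multiplicity free. So let $-1\notin G$.

{\it Rows $7$, $9$, $10$.} Let $G_0=G\cap\ker\delta$ be the diagonal subgroup. Suppose first that every $\e_i$ is non-trivial on $G_0$. Since $-1\notin G_0$, the product of some three of the $\e_i$ is trivial on $G_0$. The fourth is either one of these three or independent of them. In both cases $G_0$ contains a four-group on which the three are the non-trivial characters and the fourth repeats one of them. This subgroup is obstructed by Lemma \ref{red}(b) and \eqref{klein}.

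Suppose next that some $\e_i$ is trivial on $G_0$. Since $(*^\circ)$ fails, $\delta\ne1$ and $i\in\{1,2\}$. So $G_0$ fixes both $e_1$ and $e_2$, and $G$ acts on their plane through a reflection, fixing $e_1+e_2$ say. By (F2), $M$ has the same flabby class as the kernel of $x_1+x_2$. This kernel is $\La_3^\circ$ with the diagonal action given by $\delta,\e_3,\e_4$. These characters are distinct and non-trivial, so it belongs to row e.

{\it Row $8$.} Since $-1\notin G$, a product of one or three of the $\e_i$ is trivial. If $\e_4=1$, say, then $M\sim\La_3$, which belongs to row d because $(*)$ fails. If no $\e_i$ is trivial, we may assume that $\e_{123}=1$. Then $M\sim\La_3'$ by Lemma \ref{red}(c). This belongs to row d, since $\e_{124}=\e_3\e_4\ne1$.

{\it Row $6$.} Since $s_1s_2\in G$ and $-1\notin G$, we may assume that $\e_3\in\langle\delta,\e_{12}\rangle$. If $\e_3\in\{1,\e_{12}\}$, then $M\sim\La_3'$ by Lemma \ref{red}(a) or (c). Here $\e_4\notin\{1,\e_{12}\}$, because $\e_4\ne\e_3$ and $(*)$ fails. So $\La_3'$ belongs to row c. Otherwise the image of $G$ in $B_{12|3}$ contains $K'$, as in the proof of Proposition \ref{three}. Then $G$ contains $\langle s_1s_2,(12)s_3\rangle$ or $\langle s_1s_2,(12)s_3s_4\rangle$. These are obstructed by Lemma \ref{red}(a), (b) and \eqref{klein}.

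{\it Rows $4$, $5$.} A Sylow $2$-subgroup $S$ contains $K$, and is one of the groups in the third column of rows 6--9. If $S$ satisfied $(*)$ or $(*^\circ)$, it would do so with $i=4$, since $K\le\ker\delta$ fixes no other $e_i$. As $[G:S]$ is odd, the same relations among characters would hold on $G$. Hence $S$ is obstructed.
\smallskip

{\bf Step 3.} $2$-groups without an invariant line.

From now on $M=\cO$. If $V$ is irreducible, a central involution of $G$ is $-1$. So $G$ is obstructed by Corollary \ref{obs}(c) with $B=W$. Otherwise $V$ is an orthogonal sum of two irreducible planes. On each of them $G$ induces a cyclic or dihedral group containing a rotation of order $4$.

Suppose that neither plane is faithful. Then $G$ contains the involutions $(1,-1)$ and $(-1,1)$. Each of these is a product of reflections in roots lying in one plane, so both planes are spanned by roots. Because of the rotations of order $4$, these root systems have type $B_2$. So $G$ is conjugate to a group in row 3. Every group in that row is obstructed, by Corollary \ref{obs}(c) with $B=B_{12|34}$.

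Suppose that one plane is faithful. Then $G$ is cyclic or dihedral, with rotation subgroup $\langle g\rangle$ of order $8$ or $4$. We show that $M\sim0$. If the order is $8$, then $M\simeq\Z[\zeta_8]$. An involution inverting $g$ acts as $x\mapsto\eta\bar x$ with $\eta\bar\eta=1$, so $\eta$ is a root of unity. Thus $M$ is a sign-permutation lattice.

If the order is $4$, then $g^2=-1$, and for $G=\langle g\rangle$ we have $M\simeq\Z[\zeta_4]^{\oplus2}$. Let $G=\langle g,\tau\rangle$ be dihedral. The square roots of $-1$ in $W$ are the $l_q$ and $r_q$ with $q\in Q_8\setminus\{\pm1\}$, so we may take $g=r_\qi$. Then $\tau=l_ar_b$ with $a,b$ pure quaternions and $b\perp\qi$. Choose a pure $c\in\cO^\times d$ with $c\perp a$. (Up to symmetry, $a$ is $\qk$ or $(\qi+\qj)/\sqrt2$, and $c=(\qi-\qj)/\sqrt2$ will do.) The element $l_cr_d$ has square $g^{-1}$ and is inverted by $\tau$. So $G$ lies in a group of the previous kind.
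\smallskip

{\bf Step 4.} Groups of order divisible by $3$ without an invariant line.

The vectors $\qi,\ \omega\qi,\ \qi\omega,\ \omega\qi\omega$ are
\[
\qi,\quad\tfrac12(-1-\qi+\qj-\qk),\quad\tfrac12(-1-\qi-\qj+\qk),\quad\tfrac12(1+\qi-\qj-\qk),
\]
and they form a basis of $\cO$. So the Sylow $3$-subgroup $\langle l_\omega,r_\omega\rangle$ of $W$ is $\Pi$ acting on $\Z[\omega]\otimes\Z[\omega]=I_3\otimes I_3$. The centralizer of $\Pi$ in $\GL(4,\Z)$ consists of units of $\Z[\omega]\times\Z[\omega]$. Hence its normalizer is finite, and equals $\Gamma$ by maximality.

If $9$ divides $|G|$, then $G$ is obstructed by Corollary \ref{obs}(a). Either $V$ is irreducible and $G$ is in row 2, or $G\le O(2)\times O(2)$. In the second case its Sylow $3$-subgroup is normal, and $G$ is in row 1.

Now let $C=\langle\sigma\rangle$ be a Sylow $3$-subgroup of order $3$, and put $H=[G\cap E,C]$. Since $W/E$ has a normal Sylow $3$-subgroup, $(G\cap E)C$ is normal in $G$. Hence so is $H$. By coprime action $H=[H,C]$, and the image of $H$ in $E/\{\pm1\}$ has order $1$, $4$ or $16$. Thus $H$ is $1$, $C_2^2$, $Q_8$ or $E$. If $H\simeq C_2^2$, its involutions have trace $0$ and $V^H$ is an invariant line, which is excluded. Any group containing a quaternion group $Q_8$ is irreducible over $\R$, and is obstructed by Step 3. So we may assume that $G$ contains no $Q_8$. Then $H=1$, and $C$ is normal in $G$.

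If $V^C\ne0$, then $M^C$ is a hexagonal plane lattice, since a conjugate of $\Pi$ acts on it non-trivially. The $2$-group $G/C$ then preserves a line in $V^C$, which is excluded. So $V^C=0$, and we may take $\sigma=l_\omega$. The normalizer of $C$ in $W$ has order $144$. With $u$ and $h$ as in Lemma \ref{G24}, its Sylow $2$-subgroup $\langle r_\qj,h\rangle$ is semidihedral of order $16$. The maximal subgroups of the latter are
\[
\langle r_\qi,r_\qj\rangle\simeq Q_8,\qquad\langle h\rangle\simeq C_8,\qquad\langle r_\qi,\tau\rangle\simeq D_4\quad(\tau=l_ur_{d\qj}).
\]
So, up to conjugacy, $G=G_{24}$ or $G$ lies in $\langle l_\omega r_\qi,\tau\rangle\simeq D_{12}$. For this dihedral group $V$ is reducible and $M\simeq\Z[\zeta_{12}]$. As before, $\tau$ acts as $x\mapsto\eta\bar x$ for a root of unity $\eta$. The group therefore permutes the two summands of $\Z[\zeta_{12}]=\Z[\zeta_3]\oplus\zeta_4\Z[\zeta_3]$, and $M\sim0$ by Lemma \ref{zero}(d).

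Steps 3 and 4 show in particular that every irreducible $G$ not conjugate to $G_{24}$ is obstructed. This is the assertion about row 2.
\end{proof}

\section{Proof of Theorem \ref{th1M}}\label{seProof}

{\bf Step 1.} The three cases, and assertions (ii) and (iii).

If $M$ is a direct sum of lattices of rank at most $2$, then $M\sim0$. If $M=M_3\oplus M_1$ with ranks $3$ and $1$, then $M\sim M_3$ and Proposition \ref{three} applies. If $M$ is indecomposable, then $G$ lies in one of the six groups of rank $4$ in Theorem \ref{thDade}. For $\Z^4$, $I_3\oplus I_3$ and $I_5$ we have $M\sim0$ by Lemma \ref{zero}. The other three are covered by Propositions \ref{J5}, \ref{Gamma} and \ref{F4} and Lemma \ref{G24}. This proves (i), apart from the count.

A flabby class of finite order is invertible, and the seven classes from Table 2 have infinite order. This proves (ii). Assertion (iii) follows from Proposition \ref{J5}(ii), (iii) and restriction to $F_{20}$.
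\smallskip

{\bf Step 2.} Conjugacy among the groups of Tables 1 and 3.

All these lattices are indecomposable. Indeed, a decomposition of a multiplicity free lattice is orthogonal, which is impossible for $\La_n$ and $\La_n^\circ$. In row 1, both summands would have rank $2$, which would force $M\sim0$.

A group of row 2 has only one invariant form up to scalars, so it is not conjugate into $\Gamma$. The groups of rows 3--10 are reducible and have order not divisible by $9$. So rows 1 and 2 meet no other row.

In the remaining rows, the irreducible constituents $V_i$ are the coordinate blocks, or the four eigenlines in row 10. A lattice isomorphism conjugating one group to another permutes the $V_i$. It is a similarity on each $V_i$, and it matches up the lattices $M\cap V_i$. Different rows are therefore distinguished by the dimensions of the $V_i$, the shape of $M\cap V_i$ when $\dim V_i=3$, and the index of $\bigoplus(M\cap V_i)$ in $M$. This index is $4,2$ in rows d, e, and is $4,2,8,2,4$ in rows 6--10.

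Within a row other than row 10, such an isomorphism is a signed permutation matrix. In row 10 it preserves the pair of lines through $e_1\pm e_2$, the only two whose primitive vectors are congruent modulo $2M$. The interchanges within the two pairs of lines are realized by $s_2$ and $(34)$.

Each group is determined by its space $R$ of relations, that is, the characters of order at most $2$ of the largest group of the row which are trivial on it. Thus we must count the admissible spaces $R$ up to these permutations of the blocks.
\smallskip

{\bf Step 3.} The numbers in Tables 1 and 3.

The space $\F_2^m$ has $1,2,5,16,67$ subspaces for $m=0,\dots,4$. Exponent $4$ on the block $12$ means that $R$ contains neither $\e_{12}$ nor the sign $\delta$ of the permutation of that block.

{\it Rows} a, b, 4, 5. We have $B_3/\T\simeq C_2^2$ and $B_{123|4}/\T\simeq C_2^3$, which gives $5$ and $16$ groups. There are $2$ exceptions in row a, $2$ in row 4, and $5+5-2=8$ in row 5.

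{\it Row} c. There are $16-2\cdot5+2=8$ spaces. Those which are not excepted are $0$, $\langle\delta\e_{12}\rangle$, $\langle\delta\e_3\rangle$ and $\langle\delta\e_{123}\rangle$.

{\it Rows} d, e, 8, 9, 10. Write relations as binary words in the characters of the eigenlines. No relation has weight $2$. In rank $3$, the space $R$ is $0$ or is spanned by a word of weight $1$ or $3$. In rank $4$ it is $0$, or is spanned by a word of weight $1$, $3$ or $4$, or by two words of weights $1$ and $4$. This gives $3$, $3$, $5$, $5$ classes in rows d, e, 8, 9, with $2$, $1$, $1$, $2$ exceptions. In row 10 there are two kinds of lines, and hence $1+2+2+1+2=8$ classes. The exceptions are $\langle\e_4\rangle$, $\langle\delta\e_3\rangle$ and $\langle\e_4,\delta\e_3\rangle$.

{\it Rows} 6, 7. The space $R\le\langle\delta,\e_{12},\e_3,\e_4\rangle$ avoids $\delta$, $\e_{12}$ and $\e_{34}$. There are $67-3\cdot16+3\cdot5-2=32$ such spaces. Those fixed by $(34)$ are the ones inside $R_0=\langle\delta,\e_{12},\e_{34}\rangle$, and they number $16-3\cdot5+3\cdot2-1=6$. So there are $(32+6)/2=19$ classes.

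Condition $(*)$ holds for two classes, $\langle\e_4,\e_{123}\rangle$ and $\langle\e_4,\e_{123},\delta\e_{12}\rangle$. Condition $(*^\circ)$ fails for the $6$ spaces inside $R_0$. For the others, it fails exactly when $R\setminus R_0$ lies in the coset $\e_{123}\langle\delta,\e_{34}\rangle$. Then $R\cap R_0$ is $0$ or $\langle\delta\e_{34}\rangle$, which gives $4+2$ spaces in $3$ classes. So row 7 contains $9$ classes.

{\it Row} 3. The space $R\le\F_2^4$ avoids four independent vectors, which leaves $67-4\cdot16+6\cdot5-4\cdot2+1=26$ spaces. The interchange of the blocks makes $\F_2^4$ the module $\F_2[C_2]^{\oplus2}$. This has $1+3+7+3+1=15$ submodules, of which $15-2\cdot3+1=10$ are admissible. So there are $(26+10)/2=18$ classes.

{\it Rows} 1, 2. Since $\Gamma$ is the normalizer of $\Pi$, the classes in row 1 correspond to the conjugacy classes of subgroups of $\Gamma/\Pi\simeq C_2\times D_4$. Of these, $16$ contain the commutator subgroup, and $1+6+4$, of orders $1,2,4$, do not. The total is $27$. Row 2 is counted by Theorem \ref{thDade}(ii) and Lemma \ref{G24}.

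Thus Table 1 contains $15$ classes, and Table 3 contains
\[
27+47+18+14+8+17+9+4+3+5=152 .
\]

{\bf Step 4.} The number of decomposable obstructed lattices.

Let $M=M_3\oplus M_1$, where the image $G_3$ of $G$ on $M_3$ is in Table 1. Either $G=G_3\times\{\pm1\}$, which gives $15$ groups, or $G$ is the graph of a character $\chi:G_3\to\{\pm1\}$. We count the characters up to the normalizer of $G_3$, which was described in Step 2. In rows a--c every $\chi$ kills $\T$ or $s_1s_2$, so it is fixed by the normalizer. In rows d and e the normalizer permutes the three axes. The numbers of orbits in rows a--e are therefore
\[
4+2+2,\qquad 4+2+2+2+1,\qquad 8+4+4+4,\qquad 4,\qquad 4+2,
\]
with sum $49$.

These $15+49$ groups are pairwise non-conjugate. If $M\otimes\Q$ is multiplicity free, the decomposition of $M$ is unique. Otherwise $\chi$ occurs in $M_3\otimes\Q$, which happens for one orbit for each of the seven groups in rows c--e. These seven are distinguished by their rational representations, except for the two diagonal groups of order $8$. For those, the sum of the eigenlattices has index $4$ and $2$ respectively.

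Hence there are $64+152=216$ obstructed classes, and $710-216-7=487$ classes with $[M]^{fl}=0$.\qed

\begin{remark}\label{rem}
The count can be compared with the computer output. Row 1, row 2, row 3, rows 4--5, rows 6--7 and rows 8--10 contain $27$, $47$, $18$, $22$, $26$ and $12$ classes. These are the numbers of entries of \cite[Table 4]{HY17} in the pairs of crystal systems $\{22,29\}$, $\{32,33\}$, $\{18,19\}$, $\{24,25\}$, $\{12,13\}$ and $\{5,6\}$.
\end{remark}

\end{document}
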